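\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm,geometry,titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\section}{\centering\bfseries\large}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\units}{\mathcal{O}^{\times,+}}
\newcommand{\dxdy}{\frac{dx\,dy}{y^2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

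\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Gaussian localization and the regularized theta lift for $\SL_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branchereau attached to each harmonic weak Maass form of weight $2-N$ a singular $(N-1)$-form on $\SL_N(\R)/\SO(N)$. We give a short proof of his three theorems on this lift: its convergence and integrability, the adjointness formula, and the formula for its periods over tori. All three follow from the fact that each positive Fourier coefficient of the kernel is a Gaussian integral in a proper map to $\R^N$. We also correct a sign and a constant in the two formulas.
\end{abstract}

\tableofcontents

\section{Introduction}

A theta kernel can be paired with a modular form that has poles at the cusps, once the divergent integral has been regularized. Building on Harvey--Moore \cite{HM96}, Borcherds \cite{Bor98} obtained in this way functions with prescribed singularities on orthogonal symmetric spaces. Bruinier--Funke \cite{BF04} extended the construction to differential forms and related it to the Kudla--Millson lift. Averages of such lifts lead to derivatives of Eisenstein series; see \cite{Kud03,Sch09,BY09}.

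Branchereau \cite{Bra25} developed an analogue for $\SL_N$, in which tori of totally real fields take the place of CM points. The purpose of this paper is to prove his results, under the same hypotheses, by a simpler argument.

\subsection{The cohomological lift}
Fix $N\geq2$. Let $X$ be the cone of positive definite symmetric $N\times N$ matrices and $S\subset X$ the locus of determinant one. Writing $z=u^2z_1$ identifies $X$ with $S\times\R_{>0}$. The space $V=\Q^N\times\Q^N$ carries the form $Q(v,w)=v^tw$ and the action $g(v,w)=(gv,g^{-t}w)$ of $\GL_N$.

Let $\phi$ be a finite Schwartz function, viewed as a function on $V$ that is supported on a lattice and periodic under a sublattice. We choose a torsion-free congruence subgroup $\Gamma\subset\SL_N(\Q)$ fixing $\phi$, and a congruence subgroup $\Gamma'\subseteq\SL_2(\Z)$ fixing $\phi$ under the finite Weil representation $\omega_f$. For $\vbf=(v,w)$ with $Q(\vbf)>0$, let $S_\vbf$ be the projection to $S$ of $X_\vbf=\{z\in X\mid zw=v\}$. For $n>0$, let $S_n(\phi)$ be the union of the $S_\vbf$ with $Q(\vbf)=n$ and $\phi(\vbf)\neq0$. We use the same symbol for its image in $S_\Gamma=\Gamma\backslash S$.

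The Mathai--Quillen forms \cite{MQ86} give two $\Gamma$-invariant theta series $\Theta_\varphi\in\Omega^N(X)$ and $\Theta_\alpha\in\Omega^{N-1}(X)$, of weights $N$ and $N-2$ in $\tau=x+iy$. They were introduced in \cite{Bra24} and are defined in Section~\ref{sec:kernels}. For a smooth $(N-1)$-cycle $c$ in $S_\Gamma$, put
\[
E_\varphi(c,\tau,\phi,s)=\int_{c\times\R_{>0}}u^{-2Ns}\,\Theta_\varphi .
\]
With $e(\tau)=e^{2\pi i\tau}$, the derivative at $s=0$ has an expansion
\[
E'_\varphi(c,\tau,\phi)=A(c,\phi)+B(c,\phi)\log y+\sum_{n\in\Q}C_n(c,\phi,y)e(n\tau),
\]
whose first two terms come from the vectors with $v=0$ or $w=0$.

\subsection{The regularized lift}
The kernel of the regularized lift is the push-forward of $\Theta_\psi=\Theta_\alpha\wedge\frac{du}{u}$, namely
\[
E_\psi(z_1,\tau,\phi)=\int_0^\infty\Theta_\alpha|_{S\times\{u\}}\,\frac{du}{u}\in\Omega^{N-1}(S)^\Gamma .
\]
For each cusp $r=\gamma_r\infty$ of $\Gamma'$, with $\gamma_r\in\SL_2(\Z)$, let $w_r$ be its width and let $\phi_r=\omega_f(\gamma_r^{-1})\phi$. Let $L=-2iy^2\partial_{\bar\tau}$ be the lowering operator.

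We use two properties of a harmonic weak Maass form $f\in H_{2-N}(\Gamma')$. First, $\xi f=y^{-N}\overline{Lf}$ is a cusp form of weight $N$. Second, for some $\delta>0$,
\begin{equation}\label{eq:principal}
f|_{\gamma_r}=\sum_{n\geq0}a_r^+(f,-n)e(-n\tau)+O(e^{-\delta y}),
\end{equation}
where the sum, called the principal part, is finite. Let $S_f(\phi)$ be the union of the $S_n(\phi_r)$ with $n>0$ and $a_r^+(f,-n)\neq0$. The lift of $f$ is
\begin{equation}\label{eq:lift}
\Phi(z_1,f,\phi)=\mathrm{CT}_{\rho=0}\lim_{T\to\infty}\int_{\Fcal_T}E_\psi(z_1,\tau,\phi)f(\tau)y^{-\rho}\dxdy .
\end{equation}
Here $\mathrm{CT}$ is the constant Laurent coefficient and $\Fcal_T$ is a fundamental domain for $\Gamma'$ cut off at height $T$ at each cusp. Near a cusp, $y^{-\rho}$ refers to the local coordinate.

\begin{thm}\label{thm:main}
The expression \eqref{eq:lift} defines a smooth $(N-1)$-form on $S_\Gamma\smallsetminus S_f(\phi)$. This form is absolutely integrable over every smooth $(N-1)$-chain transverse to $S_f(\phi)$.
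\end{thm}

Transversality means that the simplices, lifted to $S$, are transverse to each $S_\vbf$ that occurs in $S_f(\phi)$. Intersections on the boundary of a simplex are allowed. We write $\langle h_1,h_2\rangle=\int_{\Gamma'\backslash\mathbb H}h_1\overline{h_2}\,y^N\dxdy$.

\begin{thm}\label{thm:adjoint}
For every smooth $(N-1)$-cycle $c$ transverse to $S_f(\phi)$,
\[
2N(-1)^{N-1}\int_c\Phi(z_1,f,\phi)=-\langle E'_\varphi(c,\phi),\xi f\rangle+\sum_rw_r\kappa_r,
\]
where
\[
\kappa_r=a_r^+(f,0)A(c,\phi_r)+\lim_{T\to\infty}\sum_{n>0}a_r^+(f,-n)C_n(c,\phi_r,T).
\]
\end{thm}

\subsection{Periods over tori}
Let $F$ be a totally real field of degree $N$, with different $\dfrak$ and group of totally positive units $\units$. Let $\chi\colon\mathrm{Cl}(F)^+\to\{\pm1\}$ be totally odd, so that $\chi((\nu))=\sgn\N(\nu)$ and $N$ is even. For a fractional ideal $\cfrak$ and $\mathrm{Re}(s)>\frac12$, set
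\[
\Ecal_{\chi,\cfrak}(\tau,s)=C(s)\sum_{[\afrak]\in\mathrm{Cl}(F)^+}\chi(\afrak)\N(\afrak)^{1+2s}\sum_{0\neq(v,w)\in(\afrak\cfrak\times\afrak)/\units}\frac{y^{Ns}}{\N(v\tau+w)|\N(v\tau+w)|^{2s}},
\]
with $C(s)=\N(\dfrak)^{1/2}\bigl(\frac i2\pi^{-1-s}\Gamma(1+s)\bigr)^N$. Let $\Ecal'_{\chi,\cfrak}$ be the derivative at $s=0$ of its continuation, and put
\[
\Lambda(\chi,s)=\pi^{-N(1+s)/2}\,\Gamma\Bigl(\frac{1+s}2\Bigr)^NL(\chi,s),\qquad A_\chi=-4\chi(\dfrak)\Lambda'(\chi,0).
\]
A $\Q$-basis $\epsilon$ of $F$ gives a torus cycle $c_\epsilon$ and a Schwartz function $\phi_{\chi,\cfrak}$, both described in Section~\ref{sec:torus}.

\begin{thm}\label{thm:torus}
Let $\cfrak$ be an integral ideal dividing a prime $p$, with $\chi(\cfrak)=-\chi(\dfrak)$. If $f\in H_{2-N}(\Gamma_0(p))$ has rational principal parts at both cusps, then
\[
\int_{c_\epsilon}\Phi(z_1,f,\phi_{\chi,\cfrak})=\log\beta+\frac1{2N}\langle\Ecal'_{\chi,\cfrak},\xi f\rangle-\frac{A_\chi}{2N}\Bigl(a_\infty^+(f,0)+p\frac{\chi(\cfrak)}{\N(\cfrak)}a_0^+(f,0)\Bigr),
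\]
where $\beta>0$ is a root of a rational number.
\end{thm}

\begin{rmk}
These are Theorems 1.1--1.3 of \cite{Bra25}, with the following corrections to the formulas.

The Petersson product is printed there with the opposite sign. Our sign comes from the Leibniz rule in \eqref{eq:stokes}. For a holomorphic form $E=\sum b(n)e(n\tau)$ of level one, that equation gives $\langle E,\xi f\rangle=\sum b(n)a^+(f,-n)$, in agreement with \cite[Proposition~3.5]{BF04}.

The number $A_\chi$ is the multiple of $\Lambda'(\chi,0)$ in the constant term of $\Ecal'_{\chi,\cfrak}$. It is printed there as $2^{2-N}\chi(\dfrak)\Lambda'(\chi,0)$, whereas Proposition~\ref{prop:eis} gives the value above. Finally, \cite[\S4]{Bra25} divides by an index of unit groups when identifying the Eisenstein series with a period. We include that factor in $c_\epsilon$.
\end{rmk}

\subsection{Overview}
By \eqref{eq:principal}, only the constant term and finitely many positive Fourier coefficients of $E_\psi$ affect the convergence of \eqref{eq:lift}. The $n$-th coefficient is built from the Gaussian $e^{-\pi y\|\zeta\|^2}$, where $\zeta\in\R^N$ is a defining function of $X_\vbf$. On the level set $Q=n$, the map $\zeta$ is proper jointly in $u$ and $\vbf$. We therefore treat the lattice sum, the $u$-integral and the integral over the chain as one integral, and integrate in $y$ last. For large $y$ this integral localizes at finitely many nondegenerate zeros of $\zeta$. The first absolute moment of the Gaussian then gives the integrability in Theorem~\ref{thm:main}, and its total mass gives the logarithms in Theorem~\ref{thm:torus}.

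This replaces the Bessel function estimates of \cite{Bra25}, its division of the lattice into near and far vectors, its rank lemma, and its study of the singularities by incomplete gamma functions. We also need neither the full Fourier expansion of $\Ecal_{\chi,\cfrak}(\tau,s)$ nor the derivatives of its archimedean factors.

Several ingredients are borrowed. The two uses of Stokes' theorem in \S\ref{sec:adjoint} and the unfolding in \S\ref{sec:eis} follow \cite{Bra25}, and the argument on the modular curve goes back to \cite{Kud03,BF04}. Concentration of Gaussian Thom forms is due to Mathai--Quillen \cite{MQ86}. It is applied to special cycles by Garcia--Sankaran \cite{GS19} and by Christensen \cite{Chr26}, who also integrates over a cycle before the scaling parameter. Isolating the principal part is close to the use of truncated Poincar\'e series by Ehlen--Sankaran \cite{ES18}.

Section~\ref{sec:kernels} defines the kernels, Section~\ref{sec:lift} proves Theorems~\ref{thm:main} and~\ref{thm:adjoint}, and Section~\ref{sec:torus} proves Theorem~\ref{thm:torus}. We assume no result of \cite{Bra24,Bra25}. We quote the transformation law of Siegel theta series and, in the last section, classical facts on number fields.

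\section{Theta kernels on $\SL_N$}\label{sec:kernels}

\subsection{Special cycles}
For $z=gg^t$ with $\det g>0$, and $\vbf=(v,w)$, put
\[
\zeta=g^tw-g^{-1}v,\qquad\eta=g^tw+g^{-1}v.
\]
Another choice of $g$ rotates both vectors. Unless stated otherwise we take $g=uz_1^{1/2}$. Expanding $\|\zeta\|^2$ gives
\begin{equation}\label{eq:norm}
u^{-2}\,v^tz_1^{-1}v+u^2\,w^tz_1w=\|\zeta\|^2+2Q(\vbf).
\end{equation}

Suppose that $Q(\vbf)>0$. Since $g\zeta=zw-v$, the zero set of $\zeta$ is $X_\vbf$, an open subset of an affine space of codimension $N$. On it we have $u^2=\|v\|/\|z_1w\|$. Hence $S_\vbf$ is a submanifold of codimension $N-1$, and $X_\vbf$ is a graph over $S_\vbf$.

\begin{lem}\label{lem:transverse}
A smooth $(N-1)$-simplex $c\colon\Delta\to S$ is transverse to $S_\vbf$ if and only if $d\zeta$ is invertible at every zero of $\zeta\colon\Delta\times\R_{>0}\to\R^N$.
\end{lem}

\begin{proof}
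At a zero we have $g\,d\zeta=(dz)w$, so $\ker d\zeta$ consists of the vectors whose image is tangent to $X_\vbf$. As $X_\vbf$ is a graph, this kernel projects isomorphically onto $(dc)^{-1}(TS_\vbf)$. The dimensions being complementary, the latter space is zero exactly when $c$ is transverse.
\end{proof}

\subsection{Differential forms}
Let $\lambda$ be the symmetric part of $g^{-1}dg$, and write $\partial_j=\partial/\partial\eta_j$. In the manner of Kudla--Millson \cite{KM86}, consider the following operators on form-valued polynomials in $\eta$:
\[
R_j=\eta_j-\frac1{2\pi}\partial_j,\qquad D_l=\sum_j\lambda_{lj}\wedge R_j.
\]
The $R_j$ commute, so the $D_l$ anticommute. Put
\[
\Omega=D_1\cdots D_N1,\qquad\Omega_l=(-1)^{l-1}D_1\cdots\widehat{D_l}\cdots D_N1,
\]
and define
\begin{equation}\label{eq:forms}
\varphi^0(z,\vbf)=e^{-\pi\|\zeta\|^2}\Omega,\qquad
\alpha^0(z,\vbf)=\frac12e^{-\pi\|\zeta\|^2}\sum_l\zeta_l\Omega_l .
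\end{equation}
These are the forms of \cite{Bra25}, because $R_j^d1=(2\sqrt\pi)^{-d}H_d(\sqrt\pi\eta_j)$ for the Hermite polynomial $H_d$. A change of $g$ applies the same rotation to $\zeta$ and to $(D_l)_l$, which leaves \eqref{eq:forms} unchanged. In particular both forms are $\GL_N(\R)^+$-equivariant. By \eqref{eq:norm}, the forms $\varphi=e^{-2\pi Q}\varphi^0$ and $\alpha=e^{-2\pi Q}\alpha^0$ are Schwartz functions of $\vbf$.

Call a Schwartz function $\Psi$ on $V_\R$ \emph{admissible} if
\[
\Psi(0)=\int_{\R^N}\Psi(v,0)\,dv=\int_{\R^N}\Psi(0,w)\,dw=0.
\]
Let $\iota$ denote contraction with $u\partial_u$. The first assertion below is the transgression formula of \cite{MQ86}.

\begin{lem}\label{lem:forms}
We have $d\alpha^0(z,\sqrt y\vbf)=y\partial_y\varphi^0(z,\sqrt y\vbf)$. Moreover, $\alpha$ and $\iota\varphi$ are admissible for every $z$.
\end{lem}

\begin{proof}
Anticommutativity and the relation $[\partial_j,D_l]=\lambda_{lj}$ give
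\[
D_k\Omega_l=\delta_{kl}\Omega,\qquad\partial_j\Omega=\sum_l\lambda_{lj}\wedge\Omega_l,\qquad\sum_l\partial_l\Omega_l=0.
\]
In the last sum, the terms containing $\lambda_{kl}$ and $\lambda_{lk}$ cancel.

By equivariance it suffices to check the first assertion at $z=1$ and $y=1$. There $g^{-1}dg=\lambda$, so $d\zeta=\lambda\eta$ and $d\eta=\lambda\zeta$. Also $d\lambda=0$, since $d(g^{-1}dg)=-\lambda\wedge\lambda$ is antisymmetric. Thus
\[
d\bigl(e^{-\pi\|\zeta\|^2}\Omega_l\bigr)=-2\pi e^{-\pi\|\zeta\|^2}\sum_k\zeta_kD_k\Omega_l=-2\pi\zeta_l\varphi^0,
\qquad
\sum_ld\zeta_l\wedge\Omega_l=\sum_j\eta_j\partial_j\Omega .
\]
It follows that $2\,d\alpha^0=(\sum_j\eta_j\partial_j-2\pi\|\zeta\|^2)\varphi^0=\partial_t\varphi^0(z,t\vbf)|_{t=1}$, as required.

Next, $\iota\lambda_{lj}=\delta_{lj}$ gives $\iota\Omega=\sum_lR_l\Omega_l=\sum_l\eta_l\Omega_l$. So $\iota\varphi$, like $\alpha$, vanishes at $\vbf=0$. On the subspaces $v=0$ and $w=0$ we have $\zeta=\pm\eta$, and both forms are constant multiples of
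\[
e^{-\pi\|\eta\|^2}\sum_lR_l\Omega_l=-\frac1{2\pi}\sum_l\partial_l\bigl(e^{-\pi\|\eta\|^2}\Omega_l\bigr).
\]
This has integral zero.
\end{proof}

\subsection{Theta series}
Define
\[
\Theta_\varphi=\sum_{\vbf\in V}\phi(\vbf)\varphi^0(z,\sqrt y\vbf)e(Q(\vbf)\tau),\qquad
\Theta_\alpha=y\sum_{\vbf\in V}\phi(\vbf)\alpha^0(z,\sqrt y\vbf)e(Q(\vbf)\tau).
\]
Lemma~\ref{lem:forms} gives $L\Theta_\varphi=d\Theta_\alpha$.

In our coordinates $4Q=\|\eta\|^2-\|\zeta\|^2$, and the transformation law \cite[Theorem~4.1]{Bor98} reads as follows. Let $P$ be obtained by applying $\exp(-(\Delta_\eta+\Delta_\zeta)/4\pi)$ to a polynomial that is homogeneous of degree $m^+$ in $\eta$ and $m^-$ in $\zeta$, and let $k=m^+-m^-$. Then
\[
\Theta(\phi)=y^{(N-k)/2}\sum_\vbf\phi(\vbf)P(\sqrt y\eta,\sqrt y\zeta)e^{-\pi y\|\zeta\|^2}e(Q(\vbf)\tau)
\]
satisfies $\Theta(\phi)|_k\gamma=\Theta(\omega_f(\gamma^{-1})\phi)$ for $\gamma\in\SL_2(\Z)$. This applies to $\Theta_\varphi$ with $(m^+,m^-)=(N,0)$ and to $\Theta_\alpha$ with $(m^+,m^-)=(N-1,1)$. Their weights are therefore $N$ and $N-2$, and passing to the cusp $r$ replaces $\phi$ by $\phi_r$.

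\subsection{Regular and singular vectors}
We call $(v,w)$ singular if $v=0$ or $w=0$, and regular otherwise.

\begin{lem}\label{lem:schwartz}
Let $\Psi$ be a Schwartz function, $k\geq0$ and $y_0>0$. For $y\geq y_0$ and $u>0$,
\[
\sum_{\vbf\ \mathrm{regular}}\bigl|\phi(\vbf)\Psi(\sqrt y\,v/u,\sqrt y\,uw)\bigr|\ll y^{-k}(u+u^{-1})^{-k}.
\]
If $\Psi$ is admissible, then $\theta_1(t)=\sum_v\phi(v,0)\Psi(tv,0)$ and $\theta_2(t)=\sum_w\phi(0,w)\Psi(0,tw)$ are $O((t+t^{-1})^{-k})$. These bounds are uniform on bounded sets of $\Psi$.
\end{lem}

\begin{proof}
Regular vectors in the support of $\phi$ satisfy $\|v\|,\|w\|\gg1$. The first bound follows by summing
\[
|\Psi(a,b)|\ll\|a\|^{-N-1}\|b\|^{-N-1}(\|a\|+\|b\|)^{-2k}.
\]
The $\theta_i$ decay rapidly as $t\to\infty$ because $\Psi(0)=0$. They do so as $t\to0$ by Poisson summation, since the term of frequency zero vanishes.
\end{proof}

Use $\log u$ and local coordinates on $S$ as coordinates on $X$. By Lemma~\ref{lem:forms}, each coefficient of $y^{-1}\Theta_\alpha$ and of $\iota\Theta_\varphi$ has the shape
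\[
\sum_\vbf\phi(\vbf)\Psi(\sqrt y\,v/u,\sqrt y\,uw)e(Q(\vbf)x)=\theta_1(\sqrt y/u)+\theta_2(\sqrt y\,u)+O\bigl(y^{-k}(u+u^{-1})^{-k}\bigr),
\]
with $\Psi$ admissible and smooth in $z_1$. This shape is preserved by derivatives in $z_1$ and by $y\partial_x$ and $y\partial_y$. Note that $\Theta_\varphi=\frac{du}u\wedge\iota\Theta_\varphi$ on $c\times\R_{>0}$.

Hence $E_\psi$ and $E_\varphi$ converge, $E_\varphi$ is entire in $s$, and we may differentiate under the integrals. In particular
\[
E'_\varphi=\int_{c\times\R_{>0}}\ell\,\Theta_\varphi,\qquad\ell=\log(u^{-2N}).
\]
Substituting $t=\sqrt y\,u^{\mp1}$ in the two singular terms gives, for every $k$ and $y\geq1$,
\begin{equation}\label{eq:asymptotic}
E_\psi=y\,e_\psi(z_1,\phi)+O(y^{-k}),\qquad E'_\varphi=A(c,\phi)+B(c,\phi)\log y+O(y^{-k}).
\end{equation}
Here $e_\psi$ is a smooth form on $S$, and the first estimate holds locally uniformly with all derivatives in $z_1$. For $n>0$, the coefficients of $e(n\tau)$ in $E_\psi$ and $E'_\varphi$ are $yb_n$ and $C_n$, where
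\begin{align*}
b_n(z_1,\phi,y)&=\sum_{Q(\vbf)=n}\phi(\vbf)\int_0^\infty\alpha^0(z,\sqrt y\vbf)|_{S\times\{u\}}\,\frac{du}u,\\
C_n(c,\phi,y)&=\sum_{Q(\vbf)=n}\phi(\vbf)\int_{c\times\R_{>0}}\ell\,\varphi^0(z,\sqrt y\vbf).
\end{align*}

\section{The regularized lift}\label{sec:lift}

\subsection{Localization}
The following estimate is the main step.

\begin{prop}\label{prop:local}
Let $n>0$ and $y\geq1$.
\begin{enumerate}
\item The set $S_n(\phi)$ is closed. On compact subsets of its complement, $b_n$ and each of its derivatives in $z_1$ decay exponentially in $y$.
\item If $c\colon\Delta\to S$ is a smooth $(N-1)$-simplex transverse to $S_n(\phi)$, then $\int_\Delta|c^*b_n|\ll y^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K\subset S$ be compact, and let $V_n$ be the discrete set of vectors with $Q(\vbf)=n$ and $\phi(\vbf)\neq0$. These vectors are regular. On $K\times\R_{>0}\times V_n$, equation \eqref{eq:norm} gives
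\begin{equation}\label{eq:proper}
u^{-1}+u\ll u^{-1}\|v\|+u\|w\|\ll1+\|\zeta\|.
\end{equation}
A bound on $\zeta$ thus bounds $u^{\pm1}$, and then $\vbf$. So $\zeta$ is a proper map on this space. In particular its zero set is compact, which shows that $S_n(\phi)$ is closed.

By \eqref{eq:proper}, each derivative of $\alpha^0(z,\sqrt y\vbf)$ in $z_1$ is $O(y^k(1+\|\zeta\|)^ke^{-\pi y\|\zeta\|^2})$ for some $k$. For any fixed $\delta>0$ we have, uniformly on $K$,
\begin{equation}\label{eq:tail}
\sum_{\vbf\in V_n}\int_{\|\zeta\|\geq\delta}y^k(1+\|\zeta\|)^ke^{-\pi y\|\zeta\|^2}\frac{du}u
\ll e^{-\delta^2y}\sum_{\vbf\in V_n}\int_0^\infty e^{-\|\zeta\|^2}\frac{du}u\ll e^{-\delta^2y}.
\end{equation}
The last step is Lemma~\ref{lem:schwartz} for a Gaussian, by \eqref{eq:norm}. If $K$ misses $S_n(\phi)$, properness gives a $\delta$ with $\|\zeta\|\geq\delta$ everywhere. This proves (1).

For (2), consider the proper map $\zeta$ on $\Delta\times\R_{>0}\times V_n$. By Lemma~\ref{lem:transverse}, $\zeta$ is a coordinate system near each of its zeros. Hence there are finitely many zeros, and for small $\delta$ the set $\|\zeta\|\leq\delta$ lies in these charts. Its complement is covered by \eqref{eq:tail}. In a chart, $\eta$ is bounded and $\Omega_l$ has degree $N-1$ in $\eta$. By \eqref{eq:forms}, the chart contributes at most a constant times
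\[
\int_{\R^N}y^{N/2}\|\zeta\|e^{-\pi y\|\zeta\|^2}d\zeta=y^{-1/2}\int_{\R^N}\|\zeta\|e^{-\pi\|\zeta\|^2}d\zeta.\qedhere
\]
\end{proof}

\subsection{Convergence and integrability}
We can now integrate in $y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Fcal_T\smallsetminus\Fcal_1$ consists of one strip of width $w_r$ for each cusp. Insert \eqref{eq:principal} in each strip and average over $x$. Applying \eqref{eq:asymptotic} to the constant term and to the remainder of $f|_{\gamma_r}$, we get
\begin{equation}\label{eq:split}
\int_{\Fcal_T}E_\psi f\,y^{-\rho}\dxdy=\int_{\Fcal_1}E_\psi f\,y^{-\rho}\dxdy+\int_1^T\bigl(Q_\psi(z_1)+h(z_1,y)\bigr)y^{-\rho}\frac{dy}y,
\end{equation}
where
\[
Q_\psi=\sum_rw_ra_r^+(f,0)e_\psi(z_1,\phi_r),\qquad
h=\sum_rw_r\sum_{n>0}a_r^+(f,-n)b_n(z_1,\phi_r,y)+O(y^{-1}).
\]
The sums are finite. The error term is locally uniform on all of $S$, with all derivatives in $z_1$.

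For $\mathrm{Re}(\rho)>0$ and $T\to\infty$, the term $Q_\psi$ contributes $Q_\psi/\rho$, whose constant Laurent coefficient is zero. By Proposition~\ref{prop:local}(1), $h$ and its derivatives in $z_1$ are $O(y^{-1})$ locally uniformly off $S_f(\phi)$. There the other terms are holomorphic for $\mathrm{Re}(\rho)>-1$, and
\[
\Phi=\int_{\Fcal_1}E_\psi f\dxdy+\int_1^\infty h(z_1,y)\frac{dy}y
\]
is smooth. It is $\Gamma$-invariant because $E_\psi$ is.

On a transverse simplex, $c^*\Phi$ is defined outside a finite set. Proposition~\ref{prop:local}(2) gives $\int_\Delta|c^*h|\ll y^{-1/2}$, which is integrable against $dy/y$. So $c^*\Phi$ is absolutely integrable by Tonelli's theorem.
\end{proof}

By Fubini's theorem and \eqref{eq:split} at $\rho=0$, every transverse chain $c$ also satisfies
\begin{equation}\label{eq:truncated}
\int_{\Fcal_T}\Bigl(\int_cE_\psi\Bigr)f\dxdy=\int_c\Phi+\log T\int_cQ_\psi+O(T^{-1/2}).
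\end{equation}

\subsection{Adjointness formula}\label{sec:adjoint}
It remains to apply Stokes' theorem once in each variable.

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
Write $E=E'_\varphi(c,\tau,\phi)$ and $m=2N(-1)^{N-1}$. Since $c$ is a cycle and $\Theta_\alpha$ decays rapidly at both ends of $\R_{>0}$,
\begin{equation}\label{eq:lower}
LE=\int_{c\times\R_{>0}}\ell\,d\Theta_\alpha=-\int_{c\times\R_{>0}}d\ell\wedge\Theta_\alpha=m\int_cE_\psi .
\end{equation}
Let $n>0$ with $a_r^+(f,-n)\neq0$. Comparing Fourier coefficients at the cusp $r$ and using Proposition~\ref{prop:local}(2) gives
\[
y\partial_yC_n(c,\phi_r,y)=m\int_cb_n(z_1,\phi_r,y)=O(y^{-1/2}).
\]
So the limit defining $\kappa_r$ exists.

The $\Gamma'$-invariant form $Ef\,d\tau$ has differential $-L(Ef)\dxdy$, and $Lf=y^N\overline{\xi f}$. The top edges of $\Fcal_T$ run from right to left, and the other edges cancel. Therefore
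\begin{equation}\label{eq:stokes}
\int_{\Fcal_T}(LE)f\dxdy+\int_{\Fcal_T}E\,\overline{\xi f}\,y^N\dxdy=\sum_r\int_0^{w_r}(Ef)|_{\gamma_r}(x+iT)\,dx.
\end{equation}
Use \eqref{eq:lower} and \eqref{eq:truncated} on the left, and \eqref{eq:principal} and \eqref{eq:asymptotic} on the right. As $T\to\infty$ we obtain
\[
m\int_c\Phi+m\log T\int_cQ_\psi+\langle E,\xi f\rangle=\sum_rw_r\bigl(\kappa_r+a_r^+(f,0)B(c,\phi_r)\log T\bigr)+o(1).
\]
The coefficients of $\log T$ must agree, and so must the constant terms.
\end{proof}

\begin{rmk}\label{rmk:shift}
The proof is unchanged if a constant is added to $\ell$. Thus, for any $\mu>0$, Theorem~\ref{thm:adjoint} also holds with $E'_\varphi$, $A$ and $C_n$ formed from $\mu^sE_\varphi$, that is, with $\ell=\log(\mu u^{-2N})$.
\end{rmk}

\section{Period over a torus}\label{sec:torus}

\subsection{The Schwartz function and the cycle}
Write $v_k=\sigma_k(v)$ for the real embeddings of $v\in F$, and order the basis $\epsilon$ so that $g_\epsilon=(\sigma_k(\epsilon_j))_{k,j}$ has positive determinant. This basis and its trace dual identify $V$ with $F\times F$, and $Q(v,w)$ with $\Tr(vw)$.

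For fractional ideals $\afrak,\cfrak$, let $\phi_{\afrak,\cfrak}$ be the indicator function of $\afrak\cfrak\times(\afrak\dfrak)^{-1}$. Put $\phi_{\chi,\cfrak}=\sum_\afrak\chi(\afrak)\phi_{\afrak,\cfrak}$, where $\afrak$ runs over representatives of $\mathrm{Cl}(F)^+$. If $\cfrak\mid p$, the lattice $\afrak\cfrak\times(\afrak\dfrak)^{-1}$ is even, of level dividing $p$, and of index $\N(\cfrak)^2$ in its dual $\afrak\times(\afrak\cfrak\dfrak)^{-1}$. Hence $\Gamma_0(p)$ fixes $\phi_{\afrak,\cfrak}$. The matrix $\gamma_0=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$ acts by Fourier transform, so
\begin{equation}\label{eq:cusp}
\omega_f(\gamma_0^{-1})\phi_{\afrak,\cfrak}=\N(\cfrak)^{-1}\phi_{\afrak\cfrak,\cfrak^{-1}}.
\end{equation}

Map $t\in\R_{>0}^N$ to $X$ by taking $g=g_\epsilon^{-1}\mathrm{diag}(t)$. Let $U\subseteq\units$ be the finite index subgroup of units whose matrices lie in $\Gamma$. The quotient by $U$ of the slice $u=1$ of $\R_{>0}^N$ is compact, by Dirichlet's unit theorem. We let $c_\epsilon$ be the resulting cycle in $S_\Gamma$, divided by $[\units:U]$, and oriented so that $dt_1\wedge\dots\wedge dt_N$ is positive on $c_\epsilon\times\R_{>0}$. Periods over $c_\epsilon$ do not change when $\Gamma$ shrinks, so we may assume that $\Gamma$ fixes each summand of $\phi_{\chi,\cfrak}$. For integrands invariant under $\units$, integration over $c_\epsilon\times\R_{>0}$ is integration over $\units\backslash\R_{>0}^N$.

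On the torus we have $\lambda=\mathrm{diag}(dt_k/t_k)$, $\zeta_k=w_kt_k-v_k/t_k$ and $d\zeta_k=\eta_k\,dt_k/t_k$. Therefore
\begin{equation}\label{eq:gauss}
\varphi^0(z,\sqrt y\vbf)=y^{N/2}e^{-\pi y\|\zeta\|^2}d\zeta_1\wedge\dots\wedge d\zeta_N .
\end{equation}
For regular $\vbf$, the map $\zeta$ has a zero exactly when $vw$ is totally positive. The zero is given by $t_k^2=v_k/w_k$, and there $\eta_k=2w_kt_k\neq0$. By Lemma~\ref{lem:transverse}, $c_\epsilon$ is transverse to every $S_\vbf$. Finally, put $\mu_\afrak=(\N(\afrak)/\det g_\epsilon)^2$, so that
\[
\mu_\afrak u^{-2N}=\N(\afrak)^2(t_1\cdots t_N)^{-2}.
\]

\subsection{The Eisenstein series}\label{sec:eis}
We only need its integral representation and the contribution of the singular vectors.

\begin{prop}\label{prop:eis}
For every fractional ideal $\cfrak$,
\[
\Ecal_{\chi,\cfrak}(\tau,s)=\sum_\afrak\chi(\afrak)\mu_\afrak^sE_\varphi(c_\epsilon,\tau,\phi_{\afrak,\cfrak},s).
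\]
The singular vectors contribute to the right-hand side the term
\begin{equation}\label{eq:constant}
\chi(\cfrak)\N(\cfrak)^{-2s}\Lambda(\chi,2s)y^{-Ns}+\chi(\dfrak)\N(\dfrak)^{-2s}\Lambda(\chi,-2s)y^{Ns}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:gauss}, each term of $\Theta_\varphi$ is a product over the real places. Dropping the index $k$, the factor of $dt/t$ at one place and its Fourier transform in $w$ are
\[
\sqrt y\,(wt+v/t)\,e^{-\pi y(w^2t^2+v^2/t^2)}e(xvw)
\qquad\text{and}\qquad
\frac{i(v\bar\tau+w)}{yt^2}\,e^{-\pi|v\tau+w|^2/(yt^2)}.
\]
The second function vanishes for $(v,w)=0$. Otherwise its integral against $t^{-2s}dt/t$ is
\[
\frac i2\pi^{-1-s}\Gamma(1+s)\frac{y^s}{(v\tau+w)|v\tau+w|^{2s}}.
\]
The lattice $(\afrak\dfrak)^{-1}$ has dual $\afrak$ and covolume $\N(\afrak)^{-1}\N(\dfrak)^{-1/2}$. Poisson summation in $w$, followed by unfolding for $\mathrm{Re}(s)>\frac12$, gives the first assertion.

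For $\mathrm{Re}(s)>\frac12$, the terms with $w=0$ in the original sum unfold to
\[
\Bigl(\frac{\Gamma(\frac12+s)}{2\pi^{1/2+s}y^s}\Bigr)^N\sum_\afrak\chi(\afrak)\N(\afrak)^{2s}\sum_{0\neq v\in\afrak\cfrak/\units}\frac{\sgn\N(v)}{|\N(v)|^{2s}}.
\]
Each nonzero integral ideal $\bfrak=v(\afrak\cfrak)^{-1}$ occurs once for each of the $2^N$ sign vectors of $v$, with weight $\chi(\bfrak\cfrak)\N(\bfrak\cfrak)^{-2s}$. This gives the first term of \eqref{eq:constant}. The terms with $v=0$ give the second in the same way, with $\bfrak=w\afrak\dfrak$ and $\mathrm{Re}(s)<-\frac12$. Each of the two contributions is entire by Lemma~\ref{lem:schwartz}, so the formulas hold for all $s$.
\end{proof}

\subsection{The derivative}
The limits in $\kappa_r$ can be read off from the zeros of $\zeta$.

\begin{prop}\label{prop:limit}
Let $\phi$ be invariant under $\units$, let $n>0$, and take $\ell=\log(\mu_\afrak u^{-2N})$. Then
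\[
\lim_{y\to\infty}C_n(c_\epsilon,\phi,y)=\sum_{(v,w)}\phi(v,w)\sgn\N(w)\,\log\bigl(\N(\afrak)^2\N(w/v)\bigr).
\]
The sum runs over the $\units$-orbits with $vw$ totally positive of trace $n$, and has finitely many nonzero terms.
\end{prop}

\begin{proof}
The coefficient $C_n$ is the integral of $\phi\,\ell$ against \eqref{eq:gauss} over the manifold $\units\backslash(\R_{>0}^N\times V_n)$. Since $c_\epsilon$ is compact, \eqref{eq:proper} shows that $\zeta$ is proper there and that $|\ell|\ll1+\|\zeta\|$. By \eqref{eq:tail}, only small charts around the finitely many zeros contribute to the limit. The Gaussian has mass one, so each zero contributes the value of $\phi\,\ell$ at $t_k^2=v_k/w_k$, multiplied by the sign of the Jacobian $\prod_k2w_kt_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Apply Remark~\ref{rmk:shift} to each $\phi_{\afrak,\cfrak}$ with $\mu=\mu_\afrak$, and sum against $\chi(\afrak)$. The cusps $\infty$ and $0$ have widths $1$ and $p$, and $N$ is even. By Proposition~\ref{prop:eis},
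\begin{equation}\label{eq:final}
-2N\int_{c_\epsilon}\Phi(z_1,f,\phi_{\chi,\cfrak})=-\langle\Ecal'_{\chi,\cfrak},\xi f\rangle+\kappa_\infty+p\kappa_0,
\end{equation}
where $\kappa_r$ is formed from the expansion of $\Ecal'_{\chi,\cfrak}$ at $r$.

Let $\mathcal L$ be the $\Q$-span of the logarithms of the positive rationals. By Proposition~\ref{prop:limit} and \eqref{eq:cusp}, the limits of the $C_n$ at both cusps lie in $\mathcal L$. Equation \eqref{eq:cusp} also gives $\Ecal_{\chi,\cfrak}|_{\gamma_0}=\chi(\cfrak)\N(\cfrak)^{-1-2s}\Ecal_{\chi,\cfrak^{-1}}$, and the same relation between the singular contributions. Since $\chi(\cfrak)=-\chi(\dfrak)$, the expression \eqref{eq:constant} vanishes at $s=0$, for $\cfrak$ and for $\cfrak^{-1}$. Differentiating it at $s=0$ with $y=1$, we find that the constants $A$ at $\infty$ and at $0$ are
\[
A_\chi+2\chi(\cfrak)L(\chi,0)\log\N(\dfrak\cfrak^{-1})
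\qquad\text{and}\qquad
\frac{\chi(\cfrak)}{\N(\cfrak)}\bigl(A_\chi+2\chi(\cfrak)L(\chi,0)\log\N(\dfrak\cfrak)\bigr).
\]
The value $L(\chi,0)$ is rational by the Siegel--Klingen theorem \cite[Chapter~VII, \S9]{Neu99}, and the principal parts of $f$ are rational by assumption. Hence
\[
\kappa_\infty+p\kappa_0\in A_\chi\Bigl(a_\infty^+(f,0)+p\frac{\chi(\cfrak)}{\N(\cfrak)}a_0^+(f,0)\Bigr)+\mathcal L .
\]
Every element of $\mathcal L$ is the logarithm of a root of a positive rational number. Dividing \eqref{eq:final} by $-2N$ completes the proof.
\end{proof}

\end{document}
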